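\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand\R{\mathbb R}
\newcommand\cS{\mathcal S}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}

\title[Uniform oriented matroids without biquadratic final polynomials]{Non-realizable uniform oriented matroids without biquadratic final polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bokowski and Richter introduced a linear program that proves the non-realizability of an oriented matroid by producing a \emph{biquadratic final polynomial}. It detects every non-realizable uniform oriented matroid of rank $3$ on at most $11$ elements. The smallest oriented matroid on which it was known to fail is a non-uniform example on $14$ elements, due to Richter-Gebert. We exhibit a uniform example of rank $3$ on $13$ elements, with a proof that can be checked by hand.

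We then turn to the question of how often the method fails. We show that there are $2^{n^{2-o(1)}}$ uniform oriented matroids of rank $3$ on $n$ elements without a biquadratic final polynomial, where the exponent $2$ is best possible. We deduce that in every fixed rank $r\geq3$, almost all uniform oriented matroids that pass the test are non-realizable. Finally, we show that no finite list of excluded minors makes the test complete.
\end{abstract}

\maketitle

\section{Introduction}

A basic task in discrete geometry is to decide whether a given oriented matroid comes from a configuration of real vectors. For configurations in general position, such as order types of planar point sets and vertex sets of simplicial polytopes, the relevant oriented matroids are the \emph{uniform} ones. The standard tool for proving non-realizability is due to Bokowski and Richter \cite{BR}. In a realization, each three-term Pl\"ucker relation writes one positive number as the sum of two others, so the first is larger than each of the other two. After taking logarithms, these inequalities are linear. A certificate that they have no solution is called a \emph{biquadratic final polynomial}.

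This leads to a natural question. Does every non-realizable uniform oriented matroid have a biquadratic final polynomial, and if not, how small and how common are the exceptions? In this paper we show that exceptions occur on $13$ elements, and that asymptotically they outnumber the realizable oriented matroids by far.

\subsection{Structure of the paper}
In section \ref{sec:admissible}, we describe solutions of the biquadratic inequalities and show how to pass to larger ranks and ground sets. Section \ref{sec:flip} contains our main tool, a criterion for perturbing collinear triples independently of each other without creating a biquadratic final polynomial. We apply it to a configuration of $13$ points in section \ref{sec:thirteen}, and to points on a cubic curve in section \ref{sec:cubic}. These last two sections are independent of each other.

\subsection{Earlier work}
Biquadratic final polynomials detect all non-realizable oriented matroids of rank $4$ on $8$ elements and of rank $3$ on $9$ elements \cite{FMM}. They also detect all uniform ones of rank $3$ on at most $11$ elements, by the enumeration of Aichholzer and Krasser \cite{AK}; cf.\ \cite[section 4.1.1]{MP}. Every non-Euclidean oriented matroid has a biquadratic final polynomial \cite{RG93,FMN}.

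In the other direction, Richter-Gebert \cite{RG96} constructed in 1996 a non-realizable oriented matroid $\Omega_{14}^-$ of rank $3$ on $14$ elements without a biquadratic final polynomial. It is recorded in \cite{MP} as the smallest known example, and it is not uniform. Since realizability is NP-hard for uniform oriented matroids of rank $3$ \cite{Shor}, uniform examples must exist if $\mathrm P\neq\mathrm{NP}$. We are not aware of an earlier uniform example, or of an unconditional proof that one exists.

\subsection{Main results}

\begin{thmA}\label{thmA}
There is a non-realizable uniform oriented matroid of rank $3$ on $13$ elements without a biquadratic final polynomial. More generally, there is one of rank $r$ on $n$ elements whenever $r\geq3$ and $n\geq r+10$.
\end{thmA}

Together with the computer enumeration cited above, this shows that the smallest uniform example of rank $3$ has $12$ or $13$ elements. We do not know which of the two is correct.

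For fixed $r\geq 3$, there are $2^{\Theta(n^{r-1})}$ oriented matroids of rank $r$ on $\{1,\dotsc,n\}$, cf.\ \cite[section 7.4]{BLSWZ}. By results of Goodman and Pollack \cite{GP} and Alon \cite{Alon}, only $2^{O(n\log n)}$ of them are realizable.

\begin{thmA}\label{thmB}
For every $r\geq3$ there is a constant $C$ such that, for all large $n$, at least
\[
 2^{\,n^2\exp(-C\sqrt{\log n})}
\]
uniform oriented matroids of rank $r$ on $\{1,\dotsc,n\}$ have no biquadratic final polynomial. In particular, the proportion of realizable ones among them tends to $0$, and for $r=3$ their number is $2^{n^{2-o(1)}}$.
\end{thmA}

Bokowski and Sturmfels \cite{BS} showed that realizability in rank $3$ has infinitely many excluded minors. This remains true after discarding everything that the linear program detects.

\begin{thmA}\label{thmC}
For every $k$, there is a non-realizable uniform oriented matroid of rank $3$ without a biquadratic final polynomial whose restrictions to at most $k$ elements are all realizable. Consequently, infinitely many minor-minimal non-realizable uniform oriented matroids of rank $3$ have no biquadratic final polynomial.
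\end{thmA}

\subsection{The method}
Perturbing the collinear triples of a configuration independently is a classical source of oriented matroids, cf.\ \cite[section 7.4]{BLSWZ}. We have to carry a solution of the biquadratic inequalities along. The only delicate inequalities come from Pl\"ucker relations with a vanishing term. These are the multiplicative relations that define the Tutte group of Dress and Wenzel \cite{DW}; see \cite[section 6.5]{BL} for this description. We look for real characters of the Tutte group, with the relations of one collinear triple left out, that imitate a motion breaking only this triple. Such characters can exist even when no such motion does.

\section{Admissible bracket functions}\label{sec:admissible}

In this section, we fix our terminology for the biquadratic inequalities and show that their solutions can be dualized and extended. Our reference for oriented matroids is \cite{BLSWZ}.

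\subsection{Null triples}
We call a triple $(t_1,t_2,t_3)$ of nonzero real numbers \emph{null} if one entry has the opposite sign to the other two, and has strictly larger absolute value than each of them. The following properties are immediate.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} A triple of nonzero numbers with sum $0$ is null. Being null is an open condition, and it is invariant under permutations and nonzero scalars.
\item\label{N2} A null triple satisfies $(t_2+t_3)t_1<0$.
\item\label{N3} If $t_2t_3<0$, $|t_1|<\min\{|t_2|,|t_3|\}$ and $(t_2+t_3)t_1<0$, then the triple is null.
\end{enumerate}

\subsection{Biquadratic final polynomials}
Let $E$ be a finite set and $\varphi:E^r\to\R$ an alternating function. For $\tau\in E^{r-2}$ and $a,b,c,d\in E$, put
\[
 t(\tau;a,b,c,d)\ =\ \big(\varphi(\tau ab)\varphi(\tau cd),\ -\varphi(\tau ac)\varphi(\tau bd),\ \varphi(\tau ad)\varphi(\tau bc)\big).
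\]
A permutation of $a,b,c,d$ permutes the three entries, up to a common sign. If two of $a,b,c,d$ coincide, then the entries sum to $0$.

\begin{df}
The function $\varphi$ is \emph{admissible} if it is nonzero on all tuples of distinct elements, and $t(\tau;a,b,c,d)$ is null whenever its $r+2$ arguments are distinct.
\end{df}

Let $\chi$ be a uniform chirotope, and take a variable $x_B$ for each $r$-subset $B$ of $E$. In each of the above triples for $\chi$, one entry has the opposite sign to the other two. This gives two \emph{biquadratic inequalities} $x_Ax_B<x_Cx_D$, with the exceptional entry on the right-hand side. We say that $\chi$ has a \emph{biquadratic final polynomial} if there is a non-empty list of such inequalities, repetitions allowed, in which the product of the left-hand sides and the product of the right-hand sides are the same monomial; cf.\ \cite{BR,FMN}.

\begin{lemma}\label{lem:nobfp}
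If $\varphi$ is admissible, then $\sign\varphi$ is a uniform chirotope without a biquadratic final polynomial.
\end{lemma}

\begin{proof}
A null triple contains both signs, so $\sign\varphi$ is a chirotope by the three-term criterion \cite[Thm.\ 3.6.2]{BLSWZ}. The positive numbers $x_B=|\varphi(B)|$ satisfy all biquadratic inequalities, and hence every product of them.
\end{proof}

We call the chirotope $\sign\varphi$ and its oriented matroid \emph{admissible} as well. Clearly, a restriction of full rank of an admissible oriented matroid is admissible.

\subsection{Duality and extensions}

\begin{lemma}\label{lem:extend}
Let $\varphi$ be admissible of rank $r$ on $E$, where $2\leq r\leq\#E-2$. Then the dual of $\sign\varphi$ is admissible, and $\varphi$ extends to an admissible function on $E\cup\{q\}$ for a new element $q$.
\end{lemma}

\begin{proof}
Fix an order on $E$ and put $\varphi^*(I)=\sign(I,J)\varphi(J)$ for complementary tuples $I$ and $J$. If $\tau',\tau,a,b,c,d$ list the elements of $E$, then the triple $t(\tau';a,b,c,d)$ of $\varphi^*$ equals the triple $t(\tau;a,b,c,d)$ of $\varphi$. This proves the first claim.

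For the second claim, we use the formula for a lexicographic extension. Choose distinct $e_1,\dotsc,e_r\in E$, and extend $\varphi$ as an alternating function by
\[\textstyle
 \varphi(J,q)\ =\ \sum_{k=1}^r\eps^k\varphi(J,e_k)
\]
for small $\eps>0$. This is nonzero if $J$ consists of $r-1$ distinct elements. We have to show that each triple $t=t(\tau;a,b,c,d)$ involving $q$ is null.

Suppose first that $q$ is one of $a,b,c,d$, say $q=d$. Then $t=\sum\eps^kt^{(k)}$ with $t^{(k)}=t(\tau;a,b,c,e_k)$. Let $i$ be minimal with $e_i\notin\tau$. If $e_i\notin\{a,b,c\}$, then the leading coefficient $t^{(i)}$ is null, and so is $t$. Otherwise we may assume that $e_i=c$. Let $j$ be minimal with $e_j\notin\tau\cup\{c\}$. Then, with $(\alpha,\beta)=(i,j)$ and $t'=t^{(j)}$, we have
\begin{equation}\label{eq:lex}
 t\ =\ \eps^\alpha(0,z,-z)+\eps^\beta t'+O(\eps^{\beta+1}),\qquad \alpha<\beta,\quad z\neq0,\quad t'_1\neq0,
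\end{equation}
where $t'$ is null or has sum $0$. In both cases $(t'_2+t'_3)t'_1<0$, so $t$ is null by \ref{N3}.

Now suppose that $\tau=(\mu,q)$, and let $i$ be minimal with $e_i\notin\mu$. If $e_i\notin\{a,b,c,d\}$, then the leading coefficient $t(\mu e_i;a,b,c,d)$ is null. Otherwise we may assume that $e_i=a$. Put $t^{(k)}=-t(\mu a;e_k,b,c,d)$, and let $j$ be minimal with $e_j\notin\mu\cup\{a\}$. The leading term of $t$ is $\eps^{i+j}t^{(j)}$, so we are done unless $e_j\in\{b,c,d\}$, say $e_j=b$. In this case, let $k$ be minimal with $e_k\notin\mu\cup\{a,b\}$. Substituting $b$ for both occurrences of $q$ in an entry of $t$ gives $0$. Hence \eqref{eq:lex} holds with $(\alpha,\beta)=(i+j,i+k)$ and $t'=t^{(k)}$, and we conclude as before.
\end{proof}

\begin{cor}\label{cor:rank}
Let $r\geq3$ and $n-r\geq n_0-3\geq2$. There is an injection from the admissible oriented matroids of rank $3$ on $\{1,\dotsc,n_0\}$ to those of rank $r$ on $\{1,\dotsc,n\}$ that preserves non-realizability.
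\end{cor}

\begin{proof}
Extend the dual $r-3$ times, dualize back, and extend until there are $n$ elements. We recover the original oriented matroid by contracting the first $r-3$ new elements and deleting the others. Minors of realizable oriented matroids are realizable.
\end{proof}

\section{Flipping collinear triples}\label{sec:flip}

In this section, we give a criterion under which the sign of a nearly collinear triple can be reversed without losing admissibility.

\subsection{Configurations, weights and motions}
By a \emph{configuration} we mean a finite set $E$ of pairwise linearly independent vectors that span $\R^3$, no five of which lie in a plane through the origin. We write $[abc]=\det(a,b,c)$. A $3$-subset is a \emph{basis} if its bracket is nonzero, and \emph{collinear} otherwise. A \emph{line} is a maximal subset of $E$ of rank $2$ that has at least three elements. A $2$-subset is \emph{ordinary} if it is contained in no line.

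A \emph{weight} is a real function $w$ on the set of bases. It is \emph{balanced at a line $L$} if for all $2$-subsets $I,J$ of $L$, the difference $w(I\cup\{x\})-w(J\cup\{x\})$ does not depend on $x\in E-L$.

A \emph{motion} is a map $h:E\to\R^3$. We write $[abc]_\eps$ for the brackets of the vectors $x+\eps h(x)$, and $\partial_h[abc]$ for their derivatives at $\eps=0$. A motion defines the weight $\lambda_h(B)=\partial_h[B]/[B]$, which is linear in $h$.

\begin{df}
A three-point line $T$ is \emph{free} if the following conditions hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} There are a motion $g$ with $\partial_g[T]\neq0$ and a weight $w$ such that $w-\lambda_g$ is balanced at $T$, and $w$ is balanced at every other line.
\item\label{F2} Every other line $L$ that meets $T$ has three points, and there are $a\in T-L$ and $c\in L-T$ such that $\{a,c\}$ is ordinary.
\end{enumerate}
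\end{df}

\subsection{The flipping criterion}
We call a motion $h$ \emph{generic} if $\partial_h[abc]\neq0$ for all collinear triples. In this case, the signs of the brackets $[abc]_\eps$ for small $\eps>0$ form a realizable uniform chirotope $\chi_h$.

\begin{prop}\label{prop:flip}
Let $h$ be a generic motion and $\cS$ a set of free lines. Then reversing the sign of $\chi_h$ on the members of $\cS$ yields an admissible chirotope.
\end{prop}

\begin{proof}
Consider distinct points $p,a,b$ of a line $L$ and distinct points $c,d\notin L$. For a weight $w$, put
\[
 \kappa(w)\ =\ w(pac)+w(pbd)-w(pad)-w(pbc).
\]
This vanishes if $w$ is balanced at $L$. For every motion, the Pl\"ucker relation gives
\[
 \frac{[pac]_\eps[pbd]_\eps}{[pad]_\eps[pbc]_\eps}\ =\ 1+\rho_\eps,\qquad\text{where}\qquad \rho_\eps\ =\ \frac{[pab]_\eps[pcd]_\eps}{[pad]_\eps[pbc]_\eps}.
\]
Taking logarithmic derivatives, we find for every motion $g$ that
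\begin{equation}\label{eq:kappa}
 \kappa(\lambda_g)\ =\ \partial_g[pab]\cdot\frac{[pcd]}{[pad][pbc]}.
\end{equation}
For each $T\in\cS$, choose $g_T$ and $w_T$ as in \ref{F1}, scaled so that $\partial_{g_T}[T]=\partial_h[T]$. Let $w=\sum_{T\in\cS}w_T$. Then \eqref{eq:kappa} implies that
\begin{equation}\label{eq:w}
 \kappa(w)=\kappa(\lambda_h)\quad\text{if }L\in\cS,\qquad\text{and}\qquad\kappa(w)=0\quad\text{if }L\notin\cS.
\end{equation}

From now on, $[abc]_\eps$ and $\rho_\eps$ refer to $h$. Let $\eta(abc)=-1$ if $\{a,b,c\}\in\cS$, and $\eta(abc)=1$ otherwise. For a weight $\theta$ that we specify below, define
\[
 \varphi(abc)\ =\ \begin{cases}
 [abc]_\eps\cdot\exp\big(-2\eps\,w(abc)+\eps^2\theta(abc)\big)&\text{if $\{a,b,c\}$ is a basis},\\
 \eta(abc)\cdot[abc]_\eps&\text{otherwise}.
 \end{cases}
\]
For small $\eps>0$, this function has the required signs. It remains to show that each triple $t=t(p;a,b,c,d)$ is null. Up to permuting $a,b,c,d$, there are four cases.

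\smallskip
\noindent\emph{Case 1: no two of $a,b,c,d$ are collinear with $p$.} As $\eps\to0$, the triple $t$ tends to a triple of nonzero numbers with sum $0$. Thus \ref{N1} applies.

\smallskip
\noindent\emph{Case 2: $\{p,a,b,c\}$ is a line.} This line is not in $\cS$. Since $h$ is generic, $t/\eps$ tends to a triple of nonzero numbers with sum $0$. Again \ref{N1} applies.

\smallskip
In the remaining two cases, $p,a,b$ lie on a line $L$ and $c,d\notin L$. Then $t_1\to0$, while $t_2$ and $t_3$ have opposite nonzero limits. By \ref{N3}, it suffices to show that
\[
 \ell\ =\ \log(-t_2/t_3)\ =\ \log(1+\rho_\eps)-2\eps\,\kappa(w)+\eps^2\kappa(\theta)
\]
has the sign of $t_1/t_3$, which is the sign of $\eta(pab)\eta(pcd)\rho_\eps$.

\smallskip
\noindent\emph{Case 3: $\{p,c,d\}$ is a basis.} Then $\rho_\eps=\eps\,\kappa(\lambda_h)+O(\eps^2)$ with $\kappa(\lambda_h)\neq0$. By \eqref{eq:w}, we have $\ell=\eta(pab)\,\eps\,\kappa(\lambda_h)+O(\eps^2)$, as required.

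\smallskip
\noindent\emph{Case 4: $p,c,d$ lie on a second line $L'$.} Then $\rho_\eps=\gamma\eps^2+O(\eps^3)$ with $\gamma\neq0$, and $\kappa(w)=0$ by \eqref{eq:kappa} and \eqref{eq:w}. Thus $\ell=(\gamma+\kappa(\theta))\eps^2+O(\eps^3)$. It suffices to arrange that $\kappa(\theta)=-2\gamma$ if exactly one of $L$ and $L'$ is in $\cS$, and that $\kappa(\theta)=0$ otherwise.

Consider two meeting lines of which exactly one is in $\cS$. By \ref{F2}, both have three points, so they give rise to a single relation up to symmetry. Moreover, we may label their points so that $\{a,c\}$ is ordinary. The basis $\{p,a,c\}$ occurs in no other relation of Case 4. Indeed, each basis in such a relation consists of the common point of the two lines and one further point from each of them. As $\{a,c\}$ is ordinary, the common point must be $p$, and this determines the two lines. We can therefore put $\theta(pac)=-2\gamma$ for each such pair of lines, and $\theta=0$ on all other bases. This completes the proof.
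\end{proof}

\section{An example on thirteen elements}\label{sec:thirteen}

In this section, we prove Theorem \ref{thmA}. The example consists of two Pappus configurations with one common point removed. Each of them forces the same three lines to pass through the missing point.

\subsection{The configuration}
Let $(s_1,t_1)=(-1,2)$ and $(s_2,t_2)=(3,5)$. We identify a point $(x,y)$ of the affine plane with the vector $(x,y,1)$. Let $E$ consist of the points at infinity
\[
 X=(1,0,0),\qquad Y=(0,1,0),\qquad P=(1,-1,0)
\]
and, for $j=1,2$, the affine points
\[
 A_j=(s_j,s_j),\quad B_j=(t_j,t_j),\quad C_j=(2s_j,0),\quad D_j=(0,2t_j),\quad Q_j=(s_j,t_j).
\]

\begin{lemma}\label{lem:lines}
The lines of $E$ are the diagonal $A_1B_1A_2B_2$, the triples $XYP$, $XC_1C_2$ and $YD_1D_2$, and, for $j=1,2$, the triples
\[
 PA_jC_j,\qquad PB_jD_j,\qquad YA_jQ_j,\qquad XB_jQ_j,\qquad T_j=C_jD_jQ_j.
\]
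\end{lemma}

\begin{proof}
The lines through $X$, $Y$ and $P$ are found by comparing the values of $y$, $x$ and $x+y$, respectively. The triples $T_1$ and $T_2$ lie on $y=2x+4$ and $5x+3y=30$, and neither of these contains a point of the other triple. Any further collinear triple would thus consist of two points of $T_1\cup T_2$ and one point $(x,x)$ with $x\in\{-1,2,3,5\}$. But the joins
\[
 T_1,\ T_2,\ C_1C_2,\ C_1D_2,\ C_1Q_2,\ D_1C_2,\ D_1D_2,\ D_1Q_2,\ Q_1C_2,\ Q_1D_2,\ Q_1Q_2
\]
meet the diagonal at $x=-4,\frac{15}4,0,-\frac52,\infty,\frac{12}5,0,6,\frac43,-\frac{10}7,11$, respectively.
\end{proof}

\begin{df}\label{def:chi}
Let $\sigma_j=\sign s_j$. We define $\chi_{13}$ as the alternating function that equals $\sign[abc]$ on the bases of $E$, and has the following values on the $17$ collinear triples:
\begin{gather*}
 \chi_{13}(XYP)=\chi_{13}(XC_1C_2)=\chi_{13}(YD_1D_2)=\chi_{13}(XB_jQ_j)=1,\qquad\chi_{13}(PB_jD_j)=-1,\\
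 \chi_{13}(PA_jC_j)=\chi_{13}(YA_jQ_j)=\chi_{13}(C_jD_jQ_j)=-\sigma_j,
\end{gather*}
and $\chi_{13}=-1$ on the four subsequences of length $3$ of $(A_1,B_1,A_2,B_2)$.
\end{df}

\subsection{Non-realizability}

\begin{prop}\label{prop:nonreal}
The function $\chi_{13}$ is not realizable.
\end{prop}

\begin{proof}
Suppose that we are given a realization, and denote its vectors by the same letters. After a linear map of positive determinant, we have $X=(1,0,0)$ and $Y=(0,1,0)$. After positive rescalings, the ten indexed points have last coordinate $1$. For two such points $U$ and $V$, we have $[XUV]=y(U)-y(V)$ and $[YUV]=x(V)-x(U)$. Hence every strict inequality between two $x$-coordinates or two $y$-coordinates in $E$ holds in the realization as well.

Let $O_j=\big(x(D_j),y(C_j)\big)$. We claim that
\begin{equation}\label{eq:side}
 \sign[A_jB_jO_j]\ =\ \sigma_j.
\end{equation}
To prove this, we fix $j$, drop it from the notation and translate $O$ to the origin. Then the first two coordinates of $P$ are $[PYD]>0$ and $[XPC]<0$. After rescaling the two axes by positive factors, we can write
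\[
 P=(1,-1,\pi),\quad A=(a_1,a_2),\quad B=(b_1,b_2),\quad C=(c,0),\quad D=(0,d),\quad Q=(q_1,q_2).
\]
Here $\pi=[XYP]>0$. The numbers $a_1,a_2,c$ have sign $\sigma$, the numbers $b_1,b_2,d$ are positive, and $a_i<b_i$ for $i=1,2$. The signs of $[CDQ]=cd(1-q_1/c-q_2/d)$, $[YAQ]$ and $[XBQ]$ give
\[
 1\ <\ \frac{q_1}c+\frac{q_2}d\ <\ \frac{a_1}c+\frac{b_2}d.
\]
Put $H(x,y)=xy/(x+y)$. The signs of
\[
 [PAC]=a_1+a_2-c(1+\pi a_2)\qquad\text{and}\qquad[PBD]=b_1+b_2-d(1-\pi b_1)
\]
give
\[
 \frac{a_1}c\ <\ \frac{a_1}{a_1+a_2}+\pi H(A)\qquad\text{and}\qquad\frac{b_2}d\ <\ \frac{b_2}{b_1+b_2}-\pi H(B).
\]
We have $H(A)<H(B)$: if $\sigma=-1$, then $H(A)<0<H(B)$, and if $\sigma=1$, then we use that $H$ increases in both variables on the positive quadrant. Combining these inequalities yields
\[
 0\ <\ \frac{a_1}{a_1+a_2}+\frac{b_2}{b_1+b_2}-1\ =\ \frac{a_1b_2-a_2b_1}{(a_1+a_2)(b_1+b_2)}.
\]
Since $[ABO]=a_1b_2-a_2b_1$, this proves \eqref{eq:side}.

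As $B_j$ is to the right of $A_j$, the claim says that $O_1$ lies below the line $A_1B_1$ and that $O_2$ lies above the line $A_2B_2$. By the signs on the diagonal, $A_1$ and $B_1$ lie below $A_2B_2$. Since $x(A_1)<x(O_1)<x(B_1)$, so does $O_1$. The signs of $[XC_1C_2]$ and $[YD_1D_2]$ show that $O_2$ is lower than $O_1$ and further to the right. As $A_2B_2$ has positive slope, $O_2$ lies below $A_2B_2$. This is a contradiction.
\end{proof}

\subsection{Admissibility}
Let $g$ be the motion that fixes $X$, $Y$ and $P$ and, at time $u$, takes the other points to
\begin{gather*}
 A_j=(s_j,s_j+u),\qquad B_j=(t_j,t_j+u),\qquad Q_j=(s_j,t_j+u),\\
 C_j=(2s_j+u,0),\qquad D_j=(0,2t_j+u).
\end{gather*}
All lines other than $T_1$ and $T_2$ remain collinear for every $u$, while $[C_jD_jQ_j]_u=(t_j-s_j)u$.

\begin{lemma}\label{lem:T1}
The line $T_1$ is free.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lines}, each of the six other lines that meet $T_1$ has three points, one of which is $P$, $X$ or $Y$. The ordinary pairs $\{Q_1,P\}$, $\{D_1,X\}$ and $\{C_1,Y\}$, respectively, establish \ref{F2}.

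We turn to \ref{F1}. The brackets $[B]_u$ are polynomials in $u$. Let $Z=\{1,2,-2,-4\}$ be the set of roots of $s_1+u$, $2s_1+u$, $t_1+u$ and $2t_1+u$, and define the weight
\[
 w_0(B)\ =\ -\sum_{z\in Z}\frac{\ord_z[B]_u}z.
\]
Let $L\neq T_1,T_2$ be a line and $I,J$ two $2$-subsets of $L$. Since $L$ remains collinear, the rational function $[Ix]_u/[Jx]_u$ does not depend on $x\in E-L$. Hence $w_0$ is balanced at $L$.

Next we consider the bases that contain two points of $T_j$. Dropping the index $j$ and writing $\delta=t-s$, we have the following brackets.
\[
 \begin{array}{c|ccccc}
 x&X&Y&P&A&B\\ \hline
 {[CDx]_u}&-(2t+u)&-(2s+u)&-2\delta&2\delta(s+u)&-2\delta t\\
 {[CQx]_u}&-(t+u)&-(s+u)&-\delta&\delta(s+u)&-\delta(t+u)\\
 {[DQx]_u}&t&s&\delta&-\delta s&\delta t
 \end{array}
\]
At all times, $C_2-C_1=8X$ and $D_2-D_1=6Y$. So if such a basis contains $\{C_1,C_2\}$ or $\{D_1,D_2\}$, then its bracket is a constant multiple of an entry of the table. We call all remaining bases with two points in $T_j$ \emph{private to $T_j$}. By Lemma \ref{lem:lines}, a private basis meets no line other than $T_j$ in two points.

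For $j=1$, all roots of the entries of the table lie in $Z$. The logarithmic derivative of $u-z$ at $0$ is $-1/z$, so $w_0=\lambda_g$ on the non-private bases with two points in $T_1$. For $j=2$, the roots are $-3,-6,-5,-10$, none of which lies in $Z$. So $w_0=0$ on the non-private bases with two points in $T_2$.

Define $w$ to be $\lambda_g$ on the bases private to $T_1$, to be $0$ on the bases private to $T_2$, and to be $w_0$ elsewhere. Then $w$ is still balanced at all lines $L\neq T_1,T_2$. Moreover, $w-\lambda_g$ vanishes on all bases with two points in $T_1$, and $w$ vanishes on all bases with two points in $T_2$. This proves \ref{F1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We construct a generic motion $h$ such that $\chi_h$ agrees with $\chi_{13}$ except possibly on $T_1$. Put $h(X)=h(Y)=0$ and $h(P)=(0,0,1)$, and let $h$ send each diagonal point $(x,x)$ to $(0,-x^2,0)$. This gives the required signs on $XYP$ and on the diagonal.

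Now choose $h$ on $C_1,D_1,C_2,D_2,Q_1,Q_2$, in this order. Apart from $T_1$ and $T_2$, each of these points is the last point of at most two lines. Distinct lines impose independent linear conditions on its velocity, so we can prescribe the derivatives of the brackets of these lines. Finally, we add a multiple of $g$ to $h$. Among the collinear triples, this changes only the derivatives of $[T_1]$ and $[T_2]$, and both at a nonzero rate. We choose the multiple such that $\partial_h[T_2]$ has the required sign and $\partial_h[T_1]\neq0$.

By Lemma \ref{lem:T1} and Proposition \ref{prop:flip}, $\chi_{13}$ is an admissible chirotope. It is non-realizable by Proposition \ref{prop:nonreal}. The theorem follows from Corollary \ref{cor:rank} and Lemma \ref{lem:nobfp}.
\end{proof}

\section{Configurations on a cubic curve}\label{sec:cubic}

In this section, we construct configurations with almost quadratically many lines, all of which are free, and deduce Theorems \ref{thmB} and \ref{thmC}. Cubic curves are the classical source of configurations with many three-point lines. As in the construction of Ruzsa and Szemer\'edi \cite{RS}, we remove unwanted dependencies by means of a set without arithmetic progressions.

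\subsection{The configuration}
By Behrend's theorem \cite{Behrend}, there is a constant $C_0$ such that for every $m\geq2$, some subset $S$ of $\{1,\dotsc,m\}$ with $\#S\geq m\exp(-C_0\sqrt{\log m})$ contains no non-constant three-term arithmetic progression. We fix such a set. Put $v(t)=(1,t,t^3)$, and let $E_m$ consist of the points
\[
 a_i=v(\sqrt2+i),\qquad b_j=v(-\sqrt2-\sqrt3-j),\qquad c_k=v(\sqrt3+k)
\]
for $1\leq i\leq m$, $1\leq j\leq2m$ and $k\in S$. We refer to the letter of a point as its \emph{type}. Since
\[
 \det\big(v(x),v(y),v(z)\big)\ =\ (y-x)(z-x)(z-y)(x+y+z),
\]
the lines of $E_m$ are exactly the triples $\{a_i,b_{i+k},c_k\}$. We call $k$ the \emph{level} of such a line. Thus $E_m$ has at most $4m$ points and exactly $m\cdot\#S$ lines.

\begin{prop}\label{prop:cubic}
Every line of $E_m$ is free.
\end{prop}

\begin{proof}
Two points of the same type form an ordinary pair, which implies \ref{F2}. To prove \ref{F1}, fix a line $T=\{a,b,c\}$ of level $k_0$, with its points listed by type, and a vector $\zeta$ outside the span of $T$. Let $g$ be the motion with $g(a)=\zeta$ that vanishes elsewhere. Then $\partial_g[T]\neq0$.

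We will use the following observation.
\begin{itemize}
\item[$(*)$] If a motion $f$ agrees on a line $L$ with a linear map $N$, and $x\notin L$, then $\lambda_f$ takes the same value on the three bases in $L\cup\{x\}$.
\end{itemize}
Indeed, $1+\eps N$ preserves the linear dependence among the points of $L$, and the coefficients of this dependence determine the ratios of the three brackets.

\smallskip
\noindent\emph{Step 1: auxiliary motions.} For an integer $\delta>0$, join two elements of $S$ if they differ by $\delta$, and let $K_\delta$ be the connected component of $k_0$. Since $S$ contains no three-term progression, $\#K_\delta\leq2$.

Consider the graph on the points of types $a$ and $b$ with the edges $a_ib_{i+k}$ for $k\in K_\delta$. Each vertex has at most one edge of each level. Along a walk without backtracking, the levels therefore alternate, and the indices of the points of type $a$ are strictly monotone. So the graph is a forest. Delete the edge $ab$ that belongs to $T$, and let $U$ be the component of its endpoint $a$. Then $b\notin U$.

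The point $a$ and the points $c_k$ with $k\in K_\delta$ are linearly independent. Choose a linear map $N$ with $N(a)=\zeta$ and $N(c_k)=0$ for $k\in K_\delta$. Let $g_\delta$ be the motion that equals $N$ on $U$ and vanishes elsewhere. Then $g_\delta=g$ on $T$. On every other line with level in $K_\delta$, the motion $g_\delta$ agrees with one of the linear maps $N$ and $0$.

\smallskip
\noindent\emph{Step 2: the weight.} Suppose that a basis $B$ consists of two points of a line $L$ and a point $x$. We define the \emph{gap} of $B$ as the absolute difference between the index of $x$ and the index of the point of $L$ of the same type.

Assume that $B$ also contains two points of another line $L'$. Then $L$ and $L'$ share a point, and in both remaining types the indices of their points differ in absolute value by the same number $\delta$. So $L$ and $L'$ assign the same gap $\delta$ to $B$, and their levels are equal or differ by $\delta$. In particular, either both levels lie in $K_\delta$ or neither does.

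We can therefore define $w(B)=\lambda_{g_\delta}(B)$ if $B$ has gap $\delta$ and contains two points of a line with level in $K_\delta$, and $w(B)=0$ for all other bases.

\smallskip
\noindent\emph{Step 3: balancing.} Let $L$ be a line and $x\notin L$. The three bases in $L\cup\{x\}$ have the same gap $\delta$. If the level of $L$ is not in $K_\delta$, then $w$ vanishes on all three by Step 2. Otherwise $w=\lambda_{g_\delta}$ on all three. If $L\neq T$, these values are equal by $(*)$. If $L=T$, then $(*)$ applies to $g_\delta-g$ and shows that $w-\lambda_g$ takes the same value on all three. This proves \ref{F1}.
\end{proof}

\subsection{The number of admissible oriented matroids}
For each line $T$, the map $h\mapsto\partial_h[T]$ is a nonzero linear form. Hence $E_m$ has a generic motion $h$, which we fix. For a set $\cS$ of lines, let $\chi_\cS$ be the result of reversing $\chi_h$ on $\cS$. By Propositions \ref{prop:flip} and \ref{prop:cubic}, every $\chi_\cS$ is an admissible chirotope.

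\begin{proof}[Proof of Theorem \ref{thmB}]
Let $m=\lfloor(n-r+3)/4\rfloor$. The chirotopes $\chi_\cS$ are distinct, and no two are negatives of each other since they agree on the bases of $E_m$. So they define $2^{m\cdot\#S}$ admissible oriented matroids of rank $3$. Corollary \ref{cor:rank}, Lemma \ref{lem:nobfp} and Behrend's bound give the stated lower bound. The remaining assertions follow from the estimates $2^{O(n\log n)}$ for realizable oriented matroids of rank $r$ and $2^{O(n^2)}$ for all oriented matroids of rank $3$.
\end{proof}

\subsection{Excluded minors}
For $F\subset E_m$, let $\Gamma_F$ be the bipartite incidence graph of the points of $F$ and the lines contained in $F$.

\begin{lemma}\label{lem:local}
Let $F\subset E_m$ have at least three points. If no member of $\cS$ lies on a cycle of $\Gamma_F$, then the restriction of $\chi_\cS$ to $F$ is realizable.
\end{lemma}

\begin{proof}
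Let $T\in\cS$ be contained in $F$, and let $a\in T$. The component $U$ of $a$ in $\Gamma_F-T$ contains no other point of $T$. Choose a linear map $N$ such that $N(a)$ is not in the span of $T$, and let $f_T$ be the motion that equals $N$ on the points of $U$ and vanishes elsewhere. Then $\partial_{f_T}[T]\neq0$, while $\partial_{f_T}[L]=0$ for all other lines $L\subset F$. Adding suitable multiples of the $f_T$ to $h$, we obtain a motion $h'$ with $\sign\partial_{h'}[L]=\chi_\cS(L)$ for every line $L\subset F$. For small $\eps>0$, the vectors $x+\eps h'(x)$ with $x\in F$ form the desired realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $k\geq3$. Put $\alpha=1/(4k)$, and let $m$ be large. Choose a random subset $E'$ of $E_m$ by keeping each point independently with probability $p=m^{-1/2+\alpha}$. Call a line $T\subset E'$ \emph{bad} if it lies on a cycle of $\Gamma_{E'}$ with at most $k$ lines, and \emph{good} otherwise.

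Consider a shortest cycle through a bad line $T$, and let $l\leq k$ be its number of lines. We claim that these lines cover $2l$ points. If not, then the third point of one of them lies on the cycle or on another of these lines. This gives a path of length $1$ or $2$ that splits the cycle into two cycles of total length at most $2l+4$. As $\Gamma_{E'}$ has no cycle of length less than $6$, both have length less than $2l$. One of them contains $T$, which is a contradiction.

A cycle with $l$ lines is determined by its sequence of $l$ points. Hence the expected number of bad lines is at most
\[
 \sum_{l\leq k}l\,(4m)^l\,p^{2l}\ =\ O(m^{2k\alpha})\ =\ O(m^{1/2}).
\]
The expected number of all lines in $E'$ is $p^3m\cdot\#S=m^{1/2+3\alpha-o(1)}$, and the expectation of $m^\alpha\cdot\#E'$ is at most $4m^{1/2+2\alpha}$. So there is a choice of $E'$, say with $n\leq4m$ points, that contains more than $m^\alpha n$ good lines.

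As $\cS$ runs through the sets of good lines, the restrictions of the $\chi_\cS$ to $E'$ give more than $2^{m^\alpha n}$ admissible oriented matroids. Only $2^{O(n\log m)}$ of them can be realizable, so one of them is not. Its restrictions to at most $k$ points are realizable by Lemma \ref{lem:local}, and it has no biquadratic final polynomial by Lemma \ref{lem:nobfp}.

Finally, all oriented matroids of rank at most $2$ are realizable. A minimal non-realizable restriction of our example is therefore minor-minimal. It is admissible and has more than $k$ elements. Since $k$ was arbitrary, the last assertion follows.
\end{proof}

\end{document}
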